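\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{{\bf L}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Metric entropy for attractors of reaction--diffusion equations without uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the global attractor of $u_t-\Delta u+|u|^{p-2}u-|u|^{\gamma}\sgn u=h$, with $0<\gamma<1$, on a bounded open subset of $\R^d$ has $\ve$-entropy of exact order $\ve^{-d(1-\gamma)/2}$ in every $\LL^q$ when $h=0$. This settles a conjecture of Kasyanov. The solutions which start from zero already have entropy of this order. On smooth domains, a nowhere vanishing H\"older force lowers the entropy. For $\gamma>1/2$ it makes the fractal dimension finite. For $\gamma<1/2$ and $d\geq 2$ the dimension can remain infinite, and we find the largest possible order of the entropy in every $\LL^q$.
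\end{abstract}

\section{Introduction}

The number of degrees of freedom of a dissipative equation is usually measured by the fractal dimension of its global attractor. When this dimension is infinite, its place is taken by the growth rate of the $\ve$-entropy, which we recall from \cite{KT}.

\begin{definition}
Let $Y$ be a subset of a normed space $X$ and let $\ve>0$. The $\ve$-entropy $\HH_\ve(Y|X)$ is the base $2$ logarithm of the smallest number of closed balls of radius $\ve$ in $X$ whose union contains $Y$.
\end{definition}

Finite fractal dimension corresponds to $\HH_\ve=O(\log(1/\ve))$. This is the usual situation for uniformly parabolic equations with smooth nonlinearities in bounded domains (see \cite{CV}). It persists for certain nonsmooth reaction terms with a one-sided Lipschitz bound \cite{PPZ}. On the other hand, Efendiev and Zelik \cite{EZ} showed that degenerate diffusion can lead to polynomial growth of the entropy. Their lower bound superposes small solutions with disjoint supports.
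\medskip

A second source of infinite dimension is a reaction term which is not Lipschitz continuous. Such a term can destroy uniqueness for the Cauchy problem \cite{FW}. The multivalued semiflow still has a global attractor \cite{KKV}, and an example of infinite dimension was given by Valero \cite{V}. Recently, Kasyanov \cite{K} obtained entropy rates for the attractor $\A$ of
\begin{equation}\label{eq}
u_t-\Delta u+|u|^{p-2}u-|u|^{\gamma}\sgn u~=~h(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^d$ is bounded, $p\geq 2$ and $0<\gamma<1$. He proved that $\HH_\ve(\A|\LL^2)=O(\ve^{-d(1-\gamma)/2})$. For $h=0$ he also showed, by a genus argument, that $\HH_\ve(\A|\LL^2)\geq c\,\ve^{-\beta}$ whenever
\[
\beta~<~\frac{2d(1-\gamma)(2+\gamma)}{4(2+\gamma)+d\gamma(1+\gamma)}
\]
(see \cite[Theorems 7.1 and 7.3]{K}). This exponent is always smaller than $d(1-\gamma)/2$, and it stays bounded as $d\to\infty$. Whether the upper bound is attained for (\ref{eq}) was left open in \cite[Conjecture 8.1]{K}.
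\medskip

In Theorem \ref{main} we give a positive answer. For $h=0$, every bounded open set $\Omega$ and every $1\leq q\leq\infty$,
\[
\HH_\ve(\A|\LL^q)~\asymp~\ve^{-d(1-\gamma)/2}.
\]
Because of the infinite speed of propagation, we do not superpose separate solutions. We use a fixed point argument to prescribe the sign of a single solution, starting from zero, on a large family of shrinking balls.
\medskip

We then ask how the answer depends on the force. If $h$ has no zeros, a solution cannot be flat at the singular value $u=0$. Theorem \ref{forced} shows that the bound of \cite{K} is then never attained, provided that $\Omega$ is smooth, $h$ is H\"older continuous and $d\geq2$. The attractor is finite-dimensional for $\gamma>1/2$. For $\gamma<1/2$ one has, for instance,
\[
\HH_\ve(\A|\LL^\infty)~\leq~C\ve^{-(d-1)(\frac12-\gamma)},\qquad
\HH_\ve(\A|\LL^2)~\leq~C\ve^{-\frac{2(d-1)(1-2\gamma)}{5-2\gamma}},
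\]
and these orders are attained by a positive force on every smooth domain. The factor $d-1$ appears because the instability is confined to a neighbourhood of finitely many Lipschitz hypersurfaces. We first encode these hypersurfaces, and then encode the solution on space-time cells which are graded towards them.
\medskip

Section 2 collects the facts on solutions and on coverings that we need. Section 3 has two parts: the first treats $h=0$, and the second treats nowhere vanishing forces.

\section{Notations and preliminaries}

Let $\Omega\subset\R^d$ be nonempty, bounded and open, and let $h\in\LL^\infty(\Omega)$. We use the following notation:
\begin{itemize}
\item $\LL^q=\LL^q(\Omega)$, with norm $\|\cdot\|_q$ and the convention $1/\infty=0$;
\item $f(s)=|s|^\gamma\sgn s-|s|^{p-2}s$, so that (\ref{eq}) reads $u_t-\Delta u=f(u)+h$;
\item $B(x,r)$, the open Euclidean ball; all cubes have sides parallel to the axes;
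\item $|E|$, the Lebesgue measure of $E$, and $\osc(w,E)=\sup_Ew-\inf_Ew$;
\item $G(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for $t>0$, and $G(x,t)=0$ for $t\leq0$;
\item $S(t)$, the Dirichlet heat semigroup of $\Omega$, and $G_\Omega(x,y,t)$, its kernel;
\item $C,c$, positive constants which may change from line to line. They depend on the data of the problem, but not on the accuracy, the scales or the trajectories under consideration.
\end{itemize}

\subsection{Complete trajectories}

A {\it solution} of (\ref{eq}) on an interval $I$ is a distributional solution in the class $C(I;\LL^2)\cap \LL^2_{loc}(I;H^1_0)\cap\LL^p_{loc}(I;\LL^p)$. Every initial datum in $\LL^2$ has at least one solution on $[0,\infty)$, all such solutions are bounded in $\LL^2$, and solutions can be concatenated. Let $\K$ be the set of solutions on $\R$ which are bounded in $\LL^2$. It is invariant under time translations, and the global attractor is
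\[
\A~=~\{u(0)~|~u\in\K\}.
\]
For these facts see \cite{CV,KKV,K}. Given a stationary solution $u_*$ and $T>0$, we set
\[
\mathcal R_T(u_*)~=~\{u(T)~|~u\text{ is a solution on }[0,T],~u(0)=u_*\}.
\]
Such solutions extend by $u_*$ to negative times. Hence
\begin{equation}\label{funnel}
\mathcal R_{T'}(u_*)~\subseteq~\mathcal R_T(u_*)~\subseteq~\A\qquad\text{for }0<T'\leq T.
\end{equation}

\begin{lemma}\label{bounded}
There are constants $M,C_0\geq1$ such that $|u|\leq M$ for all $u\in\K$, and
\begin{equation}\label{fineq}
|f(a)-f(b)|~\leq~C_0\max\{|a-b|,r\}\,(|a|+r)^{\gamma-1}
\end{equation}
whenever $|a|,|b|\leq2M$ and $0<r\leq2M$.
\end{lemma}
\begin{proof}
Choose $M\geq 1$ with $f(s)+\|h\|_\infty\leq0$ for $s\geq M$. Testing the equation with $(u-M)_+$ and using Poincar\'e's inequality, we get
\[
\|(u(t)-M)_+\|_2~\leq~e^{-c(t-s)}\|(u(s)-M)_+\|_2\qquad\text{for }s<t.
\]
Letting $s\to-\infty$ gives $u\leq M$. In the same way $u\geq-M$.

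Put $R=\max\{|a-b|,r\}\leq4M$. It suffices to bound the left side of (\ref{fineq}) by $CR(|a|+R)^{\gamma-1}$. For the term $|s|^\gamma\sgn s$, this follows from the mean value theorem if $|a|\geq2R$, and from H\"older continuity if $|a|<2R$. The other term is Lipschitz on $[-2M,2M]$, and $(|a|+R)^{\gamma-1}\geq(6M)^{\gamma-1}$.
\end{proof}

In particular, every $u\in\K$ is continuous in $\Omega\times\R$ and satisfies Duhamel's formula pointwise. We recall that $0\leq G_\Omega(x,y,t)\leq G(x-y,t)$. Moreover, if $x$ ranges in a fixed compact subset of $\Omega$ and $t$ is small, the maximum principle yields
\begin{equation}\label{klow}
G_\Omega(x,y,t)~\geq~c\,t^{-d/2}\qquad\text{for }|x-y|\leq3\sqrt t.
\end{equation}
In view of (\ref{fineq}), we measure the sensitivity of $u$ to perturbations of size $r$ on a space-time set $E$ by
\[
P(u,r,E)~=~\sup_{(x,t)\in\R^{d+1}}\iint_EG(x-y,t-s)\,(|u(y,s)|+r)^{\gamma-1}\,dy\,ds.
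\]
This is a parabolic version of the Kato norm of a potential (compare \cite{AS}). It is monotone and subadditive in $E$. We fix the threshold
\[
\eta~=~\frac1{32C_0}.
\]

\subsection{Two covering lemmas}

Our upper estimates split the domain into sets of small oscillation and record a bounded number of bits for each set. This way of counting goes back to \cite{KT}; see \cite{CDN} for a version for functions of bounded generalized variation.

\begin{lemma}\label{code}
Let $\mathcal G$ be a family of real functions on $D=E_1\cup\dots\cup E_n$. Assume that, for all $u,v\in\mathcal G$,
\[
|u-v|\leq2r\quad\text{on }D,\qquad\osc(u-v,E_i)\leq r/4\quad\text{for every }i.
\]
Then $\mathcal G$ splits into at most $8^n$ subfamilies, within each of which $|u-v|\leq r/2$ on $D$.
\end{lemma}
\begin{proof}
Pick a point $z_i$ in each nonempty $E_i$. The values $u(z_i)$, $u\in\mathcal G$, lie in an interval of length $2r$. Divide it into eight equal parts, and classify $u$ by the part which contains $u(z_i)$, for every $i$. Two functions of one class differ by at most $r/4$ at $z_i$, and so by at most $r/2$ on $E_i$.
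\end{proof}

The second lemma needs no regularity of $\partial\Omega$.

\begin{lemma}\label{partition}
For $0<\tau\leq1$, there is a partition of $\Omega$ into at most $C\tau^{-d/2}$ sets $E_i$ such that $\osc(S(\tau)\varphi,E_i)\leq\|\varphi\|_\infty/8$ for all $\varphi\in\LL^\infty$.
\end{lemma}
\begin{proof}
Cover $\Omega$ by $C\tau^{-d/2}$ cubes of side $\sqrt\tau$. Let $B$ be one of them, with center $x_0$. For $x\in B\cap\Omega$, set
\[
k_x(y)~=~\tau^{d/2}G_\Omega(x,x_0+\sqrt\tau\,y,\tau),
\]
extended by zero to $\R^d$. Then $0\leq k_x(y)\leq Ce^{-|y|^2/8}$. The function $G_\Omega(x,\cdot,\tau)=S(\tau/2)G_\Omega(x,\cdot,\tau/2)$ belongs to $H^1_0(\Omega)$, and its gradient has $\LL^2$-norm at most $C\tau^{-1/2-d/4}$. Thus $\|k_x\|_{H^1(\R^d)}\leq C$, with constants depending only on $d$. By Rellich's theorem, all $k_x$ lie in one compact subset of $\LL^1(\R^d)$ which depends only on $d$. Therefore $B\cap\Omega$ splits into at most $C$ sets on each of which $\|k_x-k_{x'}\|_{\LL^1(\R^d)}\leq1/8$. These sets have the required property.
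\end{proof}

\section{The $\ve$-entropy of the global attractor}

\subsection{Main result}

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a nonempty bounded open set, and let $p\geq2$, $0<\gamma<1$ and $h=0$. For every $T>0$, every $1\leq q\leq\infty$ and all sufficiently small $\ve>0$,
\[
c\,\ve^{-d(1-\gamma)/2}~\leq~\HH_\ve\big(\mathcal R_T(0)\big|\LL^q\big)~\leq~\HH_\ve(\A|\LL^q)~\leq~C\,\ve^{-d(1-\gamma)/2}.
\]
The last inequality holds for every $h\in\LL^\infty$.
\end{theorem}

Thus, up to a constant factor, as many bits are needed to describe the states reached from zero in an arbitrarily short time as to describe the whole attractor. The middle inequality follows from (\ref{funnel}). We prove the other two in a form which also applies to the forced equation.

\subsubsection{Upper estimate}

For $q\leq2$ the upper bound follows from \cite[Theorem 7.1]{K}. To reach $q=\infty$, we keep the dyadic iteration and the scale-dependent time step of \cite{K}, and use the heat kernel in place of the energy inequality.

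Let $n(r)$ be the smallest number of sets of $\LL^\infty$-diameter at most $r$ which cover $\A$. Then $n(2M)=1$, and $\HH_\ve(\A|\LL^q)\leq\log_2n(r)$ if $r\max\{1,|\Omega|\}\leq\ve$.

\begin{proposition}\label{step}
Let $0<r\leq2M$ and $0<\tau\leq1$. If $P(u,r,\Omega\times[-\tau,0])\leq\eta$ for every $u\in\K$, then
\[
\log_2n(r/2)~\leq~\log_2n(r)+C\tau^{-d/2}.
\]
\end{proposition}
\begin{proof}
Since $u(-\tau)\in\A$ for $u\in\K$, we can split $\K$ into $n(r)$ families within which $\|u(-\tau)-v(-\tau)\|_\infty\leq r$. Take $u,v$ in one family. Put $w=u-v$ and $W=\sup_{\Omega\times[-\tau,0]}|w|$. Duhamel's formula and (\ref{fineq}) give
\[
\|w(t)-S(t+\tau)w(-\tau)\|_\infty~\leq~\frac{\max\{W,r\}}{32}\qquad\text{for }-\tau\leq t\leq0.
\]
Hence $W\leq2r$, and the right side is at most $r/16$. On every set $E_i$ of Lemma \ref{partition} we obtain $\osc(w(0),E_i)\leq r/8+r/8$. It remains to apply Lemma \ref{code} to each family at time $0$.
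\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{main}]
We always have $P(u,r,\Omega\times[-\tau,0])\leq\tau r^{\gamma-1}$. So Proposition \ref{step} applies with $\tau=c\,r^{1-\gamma}$. With $r_j=2^{1-j}M$, this yields
\[
\log_2n(r_k)~\leq~C\sum_{j=0}^{k-1}r_j^{-d(1-\gamma)/2}~\leq~C\,r_k^{-d(1-\gamma)/2}.\qedhere
\]
\end{proof}

\subsubsection{Lower estimate}

We construct many solutions which leave a stationary solution $u_*$ near a flat piece of its zero set. The codimension of this piece is $\nu\in\{0,1\}$. Assuming that $(1+\nu)\gamma<1$, we put
\[
\theta~=~\gamma+\frac\nu2~<~1,\qquad m~=~\frac1{1-(1+\nu)\gamma}~>~1,\qquad\text{so that}\qquad m\theta+1-\frac\nu2~=~m.
\]

\begin{lemma}\label{lower}
Let $\nu<d$, $0\in\Omega$ and $h\in\LL^\infty$. Let $u_*$ be a stationary solution such that $u_*(x)=-\nu\mu x_d^2$ near the origin, for some $0<\mu\leq1$. Assume that
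\begin{equation}\label{hyp}
\int_\Omega G(x-y,t)\,(|u_*(y)|+r)^{\gamma-1}dy~\leq~C\,r^{\theta-1}t^{-\nu/2}
\end{equation}
for $x\in\Omega$, $0<r\leq1$ and $0<t\leq2$. Then, for every $T>0$, every $1\leq q\leq\infty$ and all small $\ve>0$,
\[
\HH_\ve\big(\mathcal R_T(u_*)\big|\LL^q\big)~\geq~c\,\ve^{-\frac{d-\nu}{2m+\nu/q}}.
\]
\end{lemma}
\begin{proof}
{\bf 1.} Set $F(y,w)=f(u_*(y)+w)-f(u_*(y))$. By Lemma \ref{bounded},
\begin{equation}\label{Fup}
|F(y,w)|~\leq~C_0\,r\,(|u_*(y)|+r)^{\gamma-1}\qquad\text{if }|w|\leq r\leq1.
\end{equation}
Choose $s_0\in(0,1]$ with $f'(s)\geq\frac\gamma2|s|^{\gamma-1}$ for $0<|s|\leq s_0$. Choose $\rho>0$ such that $4\rho^2\leq s_0/2$, the closure of $B(0,2\rho)$ lies in $\Omega$, and $u_*=-\nu\mu x_d^2$ on this ball. For $y\in B(0,2\rho)$ and $|w|\leq s_0/2$, the number $F(y,w)$ has the sign of $w$, and
\begin{equation}\label{Flow}
|F(y,w)|~\geq~c\,r^\gamma\qquad\text{if }|u_*(y)|\leq r\leq|w|.
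\end{equation}
Indeed, $|F(y,w)|$ is then at least the integral of $f'$ over an interval of length $r$ in $[-2r,2r]$.

We shall choose parameters $0<a\leq1\leq A$ and $\Lambda\geq7$, and then take any sufficiently small $\ell\in(0,1]$. In particular we require $2\Lambda\ell\leq\rho$, $A\ell^{2m}\leq s_0/2$ and $\ell^2\leq T$. Let $y_1,\dots,y_N$ be the points of the lattice $4\Lambda\ell\,\mathbb Z^{d-\nu}\times\{0\}^\nu$ which lie in $B(0,\rho)$. For $0<t\leq\ell^2$, define
\[
B_i(t)=B\big(y_i,\Lambda(2\ell-\sqrt t)\big),\qquad
Z_i(t)=\begin{cases}B_i(t)&\text{if }\nu=0,\\ B_i(t)\cap\{|x_d|\leq\sqrt t\}&\text{if }\nu=1.\end{cases}
\]
The balls $B_i(t)$ are disjoint and lie in $B(0,2\rho)$. Given signs $\xi\in\{-1,1\}^N$, let $\mathcal C_\xi$ be the set of $w\in\LL^2(\Omega\times(0,\ell^2))$ such that, almost everywhere,
\begin{equation}\label{cone}
|w(x,t)|\leq At^m\quad\text{for }x\in\Omega,\qquad\xi_iw(x,t)\geq at^m\quad\text{for }x\in Z_i(t),~1\leq i\leq N.
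\end{equation}
This set is nonempty, bounded, closed and convex. For $w\in\mathcal C_\xi$, put
\[
\Phi w(x,t)~=~\int_0^t\!\!\int_\Omega G_\Omega(x,y,t-s)\,F(y,w(y,s))\,dy\,ds.
\]

{\bf 2.} We show that $\Phi w$ satisfies (\ref{cone}) at every point with $0<t\leq\ell^2$. In this step the constants $C,c$ do not depend on $a,A,\Lambda,\ell,\xi$. From (\ref{hyp}) and (\ref{Fup}),
\[
|\Phi w(x,t)|~\leq~C\int_0^t(As^m)^\theta(t-s)^{-\nu/2}ds~\leq~CA^\theta t^m.
\]
As $\theta<1$, we can fix $A$ so large that the right side is at most $At^m$.

Now let $x\in Z_i(t)$. We split the inner integral in $\xi_i\Phi w(x,t)$ into three parts.
\smallskip

$\bullet$ On $Z_i(s)$ the integrand is nonnegative. Put $r=a(t/4)^m\leq t/4$ and
\[
Y~=~\big\{y\in B(x,2\sqrt t)~\big|~\nu y_d^2\leq r\big\}.
\]
Since $\nu|x_d|\leq\sqrt t$, we have $|Y|\geq c\,t^{(d-\nu)/2}r^{\nu/2}$. For $t/4\leq s\leq t/2$ we have $\Lambda(\sqrt t-\sqrt s)\geq2\sqrt t$ and $r\leq s$. Thus $Y\subseteq Z_i(s)$, and $|u_*|\leq r\leq\xi_iw(\cdot,s)$ on $Y$. By (\ref{klow}) and (\ref{Flow}), this part contributes at least
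\[
c\,t\cdot t^{-d/2}\cdot t^{(d-\nu)/2}r^{\nu/2}\cdot r^\gamma~\geq~c\,a^\theta t^m.
\]

$\bullet$ Outside $B_i(s)$ we have $|x-y|\geq\Lambda(\sqrt t-\sqrt s)$. We use the identity $G(z,t)=2^{d/2}G(z,2t)e^{-|z|^2/8t}$ together with (\ref{hyp}) and (\ref{Fup}). After rescaling $s$, the absolute value of this part is at most $CA^\theta I(\Lambda)t^m$, where
\[
I(\Lambda)~=~\int_0^1s^{m\theta}(1-s)^{-\nu/2}\exp\left(-\frac{\Lambda^2(1-\sqrt s)^2}{8(1-s)}\right)ds.
\]
By dominated convergence, $I(\Lambda)\to0$ as $\Lambda\to\infty$.
\smallskip

$\bullet$ The set $B_i(s)\setminus Z_i(s)$ is empty if $\nu=0$. If $\nu=1$, then $|u_*|\geq\mu s$ on it, and (\ref{Fup}) gives $|F|\leq CAs^{m+\gamma-1}$. The absolute value of this part is at most $CAt^{m+\gamma}$.
\smallskip

Altogether,
\[
\xi_i\Phi w(x,t)~\geq~\big(c\,a^\theta-CA^\theta I(\Lambda)-CA\ell^{2\gamma}\big)\,t^m.
\]
Fix $a$ so small that $c\,a^\theta\geq3a$, and then $\Lambda$ so large that $CA^\theta I(\Lambda)\leq a$. For all small $\ell$, the right side is at least $at^m$.
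\medskip

{\bf 3.} The map $w\mapsto F(\cdot,w)$ is bounded and continuous from $\mathcal C_\xi$ to $\LL^2(\Omega\times(0,\ell^2))$. The Duhamel operator is compact on this space by the Aubin--Lions lemma. Schauder's theorem therefore gives $w_\xi\in\mathcal C_\xi$ with $w_\xi=\Phi w_\xi$. The function $u_\xi=u_*+w_\xi$ is a bounded solution of (\ref{eq}) with $u_\xi(0)=u_*$. By (\ref{funnel}), $u_\xi(\ell^2)\in\mathcal R_T(u_*)$.
\medskip

{\bf 4.} We finish with the Gilbert--Varshamov argument. By Hoeffding's inequality, a Hamming ball of radius $N/4$ in $\{-1,1\}^N$ has at most $2^Ne^{-N/8}$ points. So there are at least $e^{N/8}$ sign vectors, any two of which differ in at least $N/4$ places. For two such vectors $\xi,\xi'$, Step 2 shows that $|u_\xi(\ell^2)-u_{\xi'}(\ell^2)|\geq2a\ell^{2m}$ on at least $N/4$ of the sets $Z_i(\ell^2)$. Since $|Z_i(\ell^2)|\geq c\,\ell^d$ and $N\geq c\,\ell^{\nu-d}$, we get
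\[
\|u_\xi(\ell^2)-u_{\xi'}(\ell^2)\|_q~\geq~c\,\ell^{2m+\nu/q}.
\]
Choose $\ell$ so that the right side equals $3\ve$. A ball of radius $\ve$ contains at most one of these states, and hence the $\ve$-entropy is at least $N/8\geq c\,\ell^{\nu-d}$.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{main}]
After a translation, $0\in\Omega$. Apply Lemma \ref{lower} with $u_*=0$ and $\nu=0$. Condition (\ref{hyp}) holds with $C=1$, and $d/(2m)=d(1-\gamma)/2$.
\end{proof}

\subsection{Equations with a nowhere vanishing force}

In this subsection $\partial\Omega$ is of class $C^\infty$. For $\gamma<1/2$ and $1\leq q\leq\infty$, we set
\[
\kappa~=~\frac12-\gamma,\qquad\beta_q~=~\frac{d-1}{1/\kappa+1/q}.
\]

\begin{theorem}\label{forced}
Let $h$ be H\"older continuous and nowhere zero on $\Ob$. The following bounds hold for $1\leq q\leq\infty$ and all sufficiently small $\ve>0$.
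\begin{itemize}
\item[(i)] If $\gamma>1/2$, then $\HH_\ve(\A|\LL^q)\leq C\log(1/\ve)$. If $\gamma=1/2$, then $\HH_\ve(\A|\LL^q)\leq C\log^{d+1}(1/\ve)$.
\item[(ii)] If $\gamma<1/2$ and $d\geq2$, then $\HH_\ve(\A|\LL^q)\leq C\ve^{-\beta_q}$.
\end{itemize}
The estimate in (ii) is optimal:
\begin{itemize}
\item[(iii)] For every such $\Omega$, $p$ and $\gamma$ there is a H\"older continuous force, positive on $\Ob$ and with $\|h\|_\infty$ as small as we wish, for which $\HH_\ve(\A|\LL^q)\geq c\,\ve^{-\beta_q}$ for every $q$ and all small $\ve$.
\end{itemize}
\end{theorem}

We first describe the local shape of the trajectories. By Lemma \ref{bounded} and the parabolic H\"older and Schauder estimates \cite[Chapters III and IV]{LSU}, the set $\K$ is bounded in $C^{2+\alpha,1+\alpha/2}(\Ob\times\R)$ for some $\alpha>0$. Using a fixed extension operator in $x$, we regard $\K$ as a bounded subset of $C^{2+\alpha,1+\alpha/2}(\R^d\times\R)$. In particular,
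\begin{equation}\label{grad}
|\nabla u(x,t)-\nabla u(y,s)|~\leq~C_1\big(|x-y|+\sqrt{|t-s|}\big)\qquad\text{for all }u\in\K.
\end{equation}
Since $f(0)=0$ and $\min_{\Ob}|h|>0$, the equation shows that the $d+2$ functions
\begin{equation}\label{list}
u,\quad u_t,\quad u_{x_1x_1},\quad\dots,\quad u_{x_dx_d}
\end{equation}
cannot all be small at a point of $\Ob\times\R$. These functions are equicontinuous. Hence there are $c_1>0$, $0<\rho_0\leq1/4$ and a finite cover of $\Ob$ by closed cubes $U_j$ of side $2\rho_0$, all independent of $u$, with the following property. If $U_j^*$ is the concentric closed cube of side $4\rho_0$, then for each $u\in\K$ and each $j$, one of the functions (\ref{list}) has absolute value at least $c_1$ throughout $U_j^*\times[-\rho_0^2,0]$.

We select one such function for each pair $(u,j)$. We say that $(u,j)$ has {\it type $0$} if it is $u$ or $u_t$, and {\it type $i$} if it is $u_{x_ix_i}$. Put
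\[
J(r)~=~\int_0^1(s^2+r)^{\gamma-1}ds~\leq~C\cdot\begin{cases}1&\text{if }\gamma>1/2,\\ \log(2+1/r)&\text{if }\gamma=1/2,\\ r^{-\kappa}&\text{if }\gamma<1/2.\end{cases}
\]

\begin{lemma}\label{pot}
Let $u\in\K$ and $E=B\times I\subseteq U_j^*\times[-\rho_0^2,0]$, where $B$ is a cube and $I$ is an interval of length at most $\tau\leq1$.
\begin{itemize}
\item[(a)] If $(u,j)$ has type $0$, then $P(u,r,E)\leq C\tau^{\gamma/2}$.
\item[(b)] If $(u,j)$ has type $i\geq1$, then $P(u,r,E)\leq C\sqrt\tau\,J(r)$.
\item[(c)] If $B$ has side $2\sigma$ and $|u_{x_i}|\geq c_1\sigma$ on $E$ for some $i$, then $P(u,r,E)\leq C\sqrt\tau\,\sigma^{2\gamma-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} If $|u|\geq c_1$ on $E$, then $P\leq C\tau$. If $|u_t|\geq c_1$ on $E$, then for every $y\in B$ there is $s_y$ such that $|u(y,s)|\geq c_1|s-s_y|$ on $I$. We have $G(x-y,t-s)\leq C|t-s|^{-\gamma/2}|x-y|^{\gamma-d}$ and
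\[
\int_I|t-s|^{-\gamma/2}|s-s_y|^{\gamma-1}ds~\leq~\int_I\big(|t-s|^{\gamma/2-1}+|s-s_y|^{\gamma/2-1}\big)ds~\leq~C\tau^{\gamma/2}.
\]
As $\int_B|x-y|^{\gamma-d}dy\leq C$, this proves (a).
\medskip

{\bf 2.} Bound the $i$-th factor of the Gaussian by $(t-s)^{-1/2}$ and integrate the other factors. This gives
\[
P(u,r,E)~\leq~C\sqrt\tau\,\sup\int(|u(y,s)|+r)^{\gamma-1}dy_i,
\]
where the supremum runs over $s\in I$ and the segments of $B$ parallel to the $i$-th axis. These segments have length at most $1$.

In case (b), the set $\{|u|\leq b\}$ meets such a segment in measure at most $C\sqrt b$. Indeed, a set of measure $L>0$ contains three points at mutual distances at least $L/4$, and the second divided difference at these points gives $c_1\leq Cb/L^2$. So the increasing rearrangement of $|u|$ on the segment is at least $c\,s^2$, and the integral is at most $CJ(r)$. In case (c), the integral is at most $2\int_0^{2\sigma}(c_1\sigma s)^{\gamma-1}ds=C\sigma^{2\gamma-1}$.
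\end{proof}

\begin{proof}[Proof of Theorem \ref{forced} (i)]
Summing Lemma \ref{pot} over $j$, we get
\[
P(u,r,\Omega\times[-\tau,0])~\leq~C\big(\tau^{\gamma/2}+\sqrt\tau\,J(r)\big)\qquad\text{for }\tau\leq\rho_0^2.
\]
Thus Proposition \ref{step} applies with $\tau=c\,(1+J(r))^{-2}$, and each halving of $r$ adds at most $C(1+J(r))^d$ to $\log_2n(r)$. We need $O(\log(1/\ve))$ halvings.
\end{proof}

For $\gamma<1/2$ this argument gives only the exponent $d\kappa$. To improve it, we localize Proposition \ref{step}. For $z=(x,t)\in\Ob\times(-\infty,0]$, put
\[
Q_\sigma(z)=\big\{(y,s)~\big|~\max_i|y_i-x_i|<\sigma,~|s-t|<\sigma^2,~s\leq0\big\},\qquad Q^\Omega_\sigma(z)=Q_\sigma(z)\cap(\Ob\times\R).
\]

\begin{lemma}\label{local}
There is $\lambda\in(0,1/2]$ with the following property. Let $u,v\in\K$ and $0<r,\sigma\leq1$. If $|u-v|\leq r$ on $Q_\sigma^\Omega(z)$ and $P(u,r,Q_\sigma(z))\leq\eta$, then
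\[
\osc\big(u-v,Q^\Omega_{\lambda\sigma}(z)\big)~\leq~r/4.
\]
\end{lemma}
\begin{proof}
Write $u-v=w_1+w_2$, where
\[
w_2(x',t')~=~\iint_{Q_\sigma^\Omega(z)\cap\{s<t'\}}G_\Omega(x',y,t'-s)\,\big(f(u)-f(v)\big)(y,s)\,dy\,ds.
\]
By (\ref{fineq}), $|w_2|\leq r/32$. In $Q_\sigma^\Omega(z)$, the function $w_1$ solves the heat equation, is bounded by $2r$, and vanishes on $\partial\Omega\times\R$. The interior and boundary H\"older estimates \cite[Chapter III, \S10]{LSU} give $\osc(w_1,Q^\Omega_{\lambda\sigma}(z))\leq C\lambda^{\alpha'}r$, with $C$ and $\alpha'>0$ depending only on $\Omega$. Choose $\lambda$ with $C\lambda^{\alpha'}\leq1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forced} (ii)]
Let $k_*$ be a large integer and let $\ell=2^{-\kappa k_*}$. It suffices to split $\K$ into at most $\exp(C\ell^{1-d})$ families, within each of which
\begin{equation}\label{goal}
\|u(0)-v(0)\|_q~\leq~C\,\ell^{1/\kappa+1/q}.
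\end{equation}
All constants below are independent of $k_*$. We proceed in five steps.
\medskip

{\bf 1.} We first encode the critical hypersurfaces. Suppose that $(u,j)$ has type $i\geq1$, and write $y=(y',y_i)$. Along each segment of $U_j^*$ parallel to the $i$-th axis, $u_{x_i}(\cdot,0)$ is strictly monotone. So its absolute value has a unique minimum point $y_i=g_{u,j}(y')$ on the segment, and
\begin{equation}\label{graph}
|u_{x_i}(y,0)|~\geq~c_1|y_i-g_{u,j}(y')|\qquad\text{for }y\in U_j^*.
\end{equation}
The function $g=g_{u,j}$ is $(C_1/c_1)$-Lipschitz. To see this, assume for instance that $u_{x_ix_i}\geq c_1$ and $g(x')<g(y')$. Then $g(x')$ is not the right endpoint and $g(y')$ is not the left endpoint. At time $0$ we therefore have $u_{x_i}(x',g(x'))\geq0\geq u_{x_i}(y',g(y'))$, whence
\[
c_1\big(g(y')-g(x')\big)~\leq~u_{x_i}(x',g(y'))-u_{x_i}(y',g(y'))~\leq~C_1|x'-y'|.
\]

By \cite{KT}, a uniformly bounded and uniformly Lipschitz family of functions on a $(d-1)$-dimensional cube splits into at most $\exp(C\ell^{1-d})$ sets of uniform diameter at most $\ell$. Hence $\K$ splits into at most $\exp(C\ell^{1-d})$ classes such that two members $u,v$ of one class have the same type for every $j$, and $|g_{u,j}-g_{v,j}|\leq\ell$ whenever these functions are defined.

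From now on we work in one class. Let $\Gamma$ be the union of $\partial\Omega$ and of the graphs of all $g_{v,j}$, for one fixed member $v$. Put $\delta(x)=\mathrm{dist}(x,\Gamma)$. Then $\delta\leq\delta_0:=\mathrm{diam}\,\Omega$ on $\Ob$, and
\begin{equation}\label{tube}
|\{x\in\R^d~|~\delta(x)\leq R\}|~\leq~C(R+R^d)\qquad\text{for }R>0.
\end{equation}
If $u$ is in the class and $(u,j)$ has type $i\geq1$, then (\ref{grad}) and (\ref{graph}) give
\begin{equation}\label{trans}
|u_{x_i}(y,s)|~\geq~c_1(\delta(y)-\ell)-C_1\sqrt{|s|}\qquad\text{on }U_j^*\times[-\rho_0^2,0].
\end{equation}

{\bf 2.} Next we define the region $D_k$ on which $u$ will be determined with accuracy $2^{-k}$. Fix $a\in(0,1/2]$ and a positive integer $k_0$ such that
\[
\big((\sqrt d+4)c_1+7C_1\big)a\leq c_1/2,\qquad2a\delta_0\leq\rho_0/2,\qquad2^{-\kappa k_0}\leq\rho_0/2.
\]
We may assume that $k_*\geq k_0$. For $k\geq k_0$, set
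\[
R_k=\ell\,2^{\kappa|k-k_*|},\qquad\omega_k=\frac1{4(1+|k-k_*|)^2},\qquad a_k=a\Big(1+\sum_{n\geq k}\omega_n\Big)\in[a,2a],
\]
\[
b_k=\begin{cases}R_k&\text{if }k\leq k_*,\\2\ell-R_k&\text{if }k\geq k_*,\end{cases}\qquad
D_k=\Big\{(x,t)\in\Ob\times(-\infty,0]~\Big|~\sqrt{|t|}\leq a_k\delta(x)+b_k\Big\}.
\]
We have $b_k\leq R_k$, $b_k-b_{k+1}\geq(1-2^{-\kappa})R_k$ and $a_k-a_{k+1}=a\omega_k$. The sets $D_k$ decrease, lie in $\Ob\times[-\rho_0^2,0]$, and are empty for large $k$. If $D_k\neq\emptyset$, then $R_k\leq2\rho_0$. Define the cell size
\[
\sigma_k(x)~=~\zeta\,\big(a\omega_k\delta(x)+R_k\big),\qquad0<\zeta\leq\frac{1-2^{-\kappa}}{4+\sqrt d},
\]
where $\zeta$ will be fixed in Step 3. If $z=(x,t)\in D_{k+1}$ and $(y,s)\in Q_{\sigma_k(x)}(z)$, then
\[
\sqrt{|s|}-a_k\delta(y)~\leq~b_{k+1}-a\omega_k\delta(x)+(1+\sqrt d)\,\sigma_k(x)~\leq~b_k.
\]
Therefore
\begin{equation}\label{incl}
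Q^\Omega_{\sigma_k(x)}(z)~\subseteq~D_k\qquad\text{for all }z=(x,t)\in D_{k+1}.
\end{equation}

{\bf 3.} We claim that, if $\zeta$ is small enough, every $u$ in the class satisfies
\begin{equation}\label{small}
P\big(u,2^{-k},Q_{\sigma_k(x)}(z)\big)~\leq~\eta\qquad\text{for all }k\geq k_0,~z=(x,t)\in D_{k+1}.
\end{equation}
Write $\sigma=\sigma_k(x)$ and $\delta=\delta(x)$, and choose $j$ with $x\in U_j$. Since $\sigma\leq3\zeta\rho_0\leq\rho_0$, it follows from (\ref{incl}) that $Q_\sigma(z)\subseteq U_j^*\times[-\rho_0^2,0]$. We apply Lemma \ref{pot} with $\tau=2\sigma^2$. If $(u,j)$ has type $0$, then $P\leq C\zeta^\gamma$. For type $i\geq1$ there are two cases.
\smallskip

$\bullet$ Suppose that $R_k\leq4a\delta$. Then $\ell\leq4a\delta$ and $\sigma\leq5\zeta a\delta\leq a\delta$. For $(y,s)\in Q_\sigma(z)$ we have
\[
\delta(y)\geq(1-\sqrt d\,a)\delta,\qquad\sqrt{|s|}\leq2a\delta+R_k+\sigma\leq7a\delta.
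\]
By (\ref{trans}) and the choice of $a$, we get $|u_{x_i}|\geq c_1\delta/2\geq c_1\sigma$ on $Q_\sigma(z)$. Part (c) gives $P\leq C\sigma^{2\gamma}\leq C\zeta^{2\gamma}$.
\smallskip

$\bullet$ Suppose that $R_k>4a\delta$, so that $\sigma\leq2\zeta R_k$. If $k\leq k_*$, then $R_k=2^{-\kappa k}$. If $k>k_*$, then $z\in D_k$ implies $0\leq2a\delta+2\ell-R_k$. Hence $R_k\leq4\ell$ and $2^{\kappa k}R_k=(R_k/\ell)^2\leq16$. In both situations $\sigma\leq32\zeta\,2^{-\kappa k}$, and part (b) gives $P\leq C\sigma\,2^{\kappa k}\leq C\zeta$.
\smallskip

This proves (\ref{small}) for a suitable $\zeta$, which we now fix.
\medskip

{\bf 4.} We count the cells. Split $D_{k+1}$ into the set $\Sigma_0$ where $\delta\leq R_k$ and the sets $\Sigma_n$, $n\geq1$, where $2^{n-1}R_k<\delta\leq2^nR_k$. If $\Sigma_n$ is nonempty and $R=2^nR_k$, then $R\leq C$. On $\Sigma_n$ we have $\sqrt{|t|}\leq2R$ and $\sigma_k\geq c\,\omega_kR$.

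Choose a maximal $(\lambda c\,\omega_kR)$-separated subset of $\Sigma_n$ for the parabolic distance $\max\{\max_i|x_i-y_i|,\sqrt{|t-s|}\}$. The cells $Q_{\lambda\sigma_k(x)}(z)$ centered at its points cover $\Sigma_n$. By (\ref{tube}), the $R$-neighbourhood of $\Sigma_n$ for this distance has measure at most $CR^3$. Comparing volumes, the number of centers is at most $CR^3(\omega_kR)^{-d-2}$. Since $d\geq2$, we can sum over $n$. Thus $D_{k+1}$ is covered by
\[
N_k~\leq~C\,\omega_k^{-d-2}R_k^{1-d}
\]
cells $Q_{\lambda\sigma_k(x)}(z)$ with $z\in D_{k+1}$. Moreover,
\begin{equation}\label{total}
\sum_{k\geq k_0}N_k~\leq~C\,\ell^{1-d}\sum_{n\in\mathbb Z}(1+|n|)^{2d+4}\,2^{-\kappa(d-1)|n|}~\leq~C\,\ell^{1-d}.
\end{equation}

{\bf 5.} By the Arzel\`a--Ascoli theorem applied to $\K$, our class splits into at most $C$ families within which $|u-v|\leq2^{-k_0}$ on $D_{k_0}$. Consider a family within which $|u-v|\leq2^{-k}$ on $D_k$. By (\ref{incl}), (\ref{small}) and Lemma \ref{local}, the oscillation of $u-v$ on the intersection of $D_{k+1}$ with each of the $N_k$ cells is at most $2^{-k}/4$. Lemma \ref{code} then splits the family into at most $8^{N_k}$ subfamilies within which $|u-v|\leq2^{-k-1}$ on $D_{k+1}$.

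We repeat this until $D_k$ is empty. By (\ref{total}), we end with at most $\exp(C\ell^{1-d})$ families. Within each of them, $|u-v|\leq2^{-k}$ on $D_k$ for all $k\geq k_0$.

Given $x\in\Omega$, let $k\geq k_*$ be the largest integer with $R_k\leq a\delta(x)+2\ell$. Then $(x,0)\in D_k$ and $R_k\geq c\,(\delta(x)+\ell)$. Hence
\[
|u(x,0)-v(x,0)|~\leq~2^{-k}~=~\Big(\frac{\ell^2}{R_k}\Big)^{1/\kappa}~\leq~C\,\ell^{1/\kappa}\Big(1+\frac{\delta(x)}\ell\Big)^{-1/\kappa}.
\]
The last factor is at most $1$. Its integral over $\Omega$ is at most $C\ell$, by (\ref{tube}) and $1/\kappa>2$. So its $\LL^q$-norm is at most $C\ell^{1/q}$, which gives (\ref{goal}). Since there are at most $\exp(C\ell^{1-d})$ classes, the total number of families is also at most $\exp(C\ell^{1-d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forced} (iii)]
We may assume that $0\in\Omega$. Choose $\psi\in C^\infty(\R^d)$ such that
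\[
\psi=0~\text{ on }\partial\Omega,\qquad\nabla\psi\neq0~\text{ on }\Ob\cap\{\psi=0\},\qquad\psi(x)=x_d~\text{ near }0.
\]
For example, take the product of two smooth defining functions. The first defines $\Omega$ and equals $1$ near the origin. The second defines a smooth domain compactly contained in $\Omega$, whose boundary is flat near the origin, and equals $x_d$ there. For small $\mu>0$, put
\[
u_*~=~-\mu\psi^2,\qquad h~=~-\Delta u_*-f(u_*)~=~\mu\,\Delta(\psi^2)+f(\mu\psi^2).
\]
Then $u_*$ is a stationary solution, $h$ is H\"older continuous, and $\|h\|_\infty\to0$ as $\mu\to0$.

There is $b>0$ such that $\Delta(\psi^2)=2|\nabla\psi|^2+2\psi\Delta\psi>0$ on $\Ob\cap\{|\psi|\leq b\}$. For small $\mu$ we have $f(\mu\psi^2)\geq\frac12(\mu\psi^2)^\gamma$ on $\Ob$, so $h>0$ on that set. On the rest of $\Ob$ we have $h\geq\frac12(\mu b^2)^\gamma-C\mu$, which is also positive for small $\mu$. Fix such a $\mu$.

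It remains to check (\ref{hyp}) with $\nu=1$, for which $\theta-1=-\kappa$. Cover $\Ob$ by finitely many cubes, on each of which either $|\psi|\geq c$ or $|\psi_{x_i}|\geq c$ for one index $i$. A cube of the first kind contributes at most $C$ to the integral. In a cube of the second kind,
\[
\int(\mu\psi^2+r)^{\gamma-1}dy_i~\leq~\int_\R(c\,s^2+r)^{\gamma-1}ds~=~C\,r^{-\kappa}
\]
along every segment parallel to the $i$-th axis, so the cube contributes at most $Cr^{-\kappa}t^{-1/2}$. Thus Lemma \ref{lower} applies with $2m=1/\kappa$. Together with (\ref{funnel}), it gives $\HH_\ve(\A|\LL^q)\geq c\,\ve^{-\beta_q}$.
\end{proof}

\begin{remark}
Part (iii) shows optimality over the class of nowhere vanishing forces. It gives no lower bound for an arbitrary force in this class. Theorem \ref{forced} does not determine the optimal order for $\gamma=1/2$, nor for $d=1$ and $\gamma<1/2$.
\end{remark}

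\end{document}
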